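\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\n}{\nabla}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Minimizers of the $H^s(\Omega)$ energy in convex domains]{Global Lipschitz regularity for minimizers\\ of the $H^s(\Omega)$ energy in convex domains}
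\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider free minimizers of the $H^s(\Om)$ energy, that is, solutions of the Neumann problem for the regional fractional Laplacian, in an arbitrary bounded convex domain $\Om\subset\R^N$.

We prove that minimizers with smooth data are Lipschitz up to the boundary in all such domains if and only if $s\ge\frac12$. For $s>\frac12$ the gradient is bounded pointwise by the Riesz potential of order $2s-1$ of the right hand side, and $L^2$ data give $H^{2s}(\Om)$ solutions. The main tools are a nonlocal Bochner inequality and a sharp lower bound for the homogeneities of solutions in convex cones, both independent of the dimension.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $s\in(0,1)$ and let $\Om\subset\R^N$, $N\ge2$, be a bounded Lipschitz domain. If $f\in L^2(\Om)$ has zero mean, the functional
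\begin{equation}\label{energy}
\mathcal E(u)=\frac{c_{N,s}}4\int_\Om\int_\Om\frac{|u(x)-u(y)|^2}{|x-y|^{N+2s}}\,dxdy-\int_\Om fu\,dx
\end{equation}
has exactly one minimizer in $H^s(\Om)$ with zero mean. We always use these two normalizations. The minimizer solves the \textbf{Neumann problem} $\Ds_\Om u=f$ for the regional fractional Laplacian
\[
\Ds_\Om u(x)=c_{N,s}\,{\rm p.v.}\int_\Om\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy,
\]
the operator associated with the reflected stable process of \cite{BBC}.

In regular domains the boundary behavior of $u$ is well understood. After the results of \cite{AFR,Fall}, Fall and Ros-Oton \cite{FR} proved optimal $C^{2s+\alpha}(\overline\Om)$ estimates. In particular, if $f$ and $\Om$ are smooth then $u\in C^1(\overline\Om)$ for every $s\in(0,1)$. In Lipschitz domains one knows that $u\in C^\alpha(\overline\Om)$ for some small $\alpha>0$ \cite{CK,AFR}. For the related problem with a nonlocal normal derivative, see \cite{DRVW} for regular domains and \cite{MY} for Lipschitz ones.

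For the Laplacian, convexity of $\Om$ is a substitute for smoothness. In any bounded convex domain, Neumann solutions with $f\in L^2$ belong to $H^2(\Om)$ \cite{Grisvard}, and by a theorem of Maz'ya \cite{Mazya} they are Lipschitz if $f\in L^p$ with $p>N$; see also \cite{CM,WY}. This leads to the following question:
\[\textit{Is convexity of $\Om$ enough for minimizers of \eqref{energy} to have bounded gradient?}\]
To our knowledge this was open for every $s$, and no H\"older exponent better than the one for Lipschitz domains was available. We show that the answer is positive exactly when $s\ge\frac12$.

\begin{theorem}[Lipschitz regularity]\label{thm-Lip}
Let $\Om\subset\R^N$ be any bounded convex domain, and let $u$ be the minimizer of \eqref{energy}.
\begin{enumerate}
\item[(i)] If $s\in(\frac12,1)$, then
\begin{equation}\label{potential}
|\n u(x)|\le C\int_\Om\frac{|f(y)|}{|x-y|^{N+1-2s}}\,dy\qquad\text{for a.e. }x\in\Om.
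\end{equation}
In particular, $u\in C^{0,1}(\overline\Om)$ if $f$ belongs to the Lorentz space $L^{\frac N{2s-1},1}(\Om)$, and thus if $f\in L^p(\Om)$ with $p>\frac N{2s-1}$.
\item[(ii)] If $s=\frac12$ and $\alpha\in(0,1)$, then $\|\n u\|_{L^\infty(\Om)}\le C\|f\|_{C^\alpha(\overline\Om)}$.
\end{enumerate}
The constants depend only on $N$, $s$, $\Om$, and $\alpha$.
\end{theorem}

The bound \eqref{potential} has the same form as the one for $\Ds$ in the whole space. The range of $s$ and the Lipschitz class are both optimal:

\begin{theorem}[Optimality]\label{thm-opt}
\begin{enumerate}
\item[(i)] For every $s\in(0,\frac12)$ and $N\ge2$ there are a bounded convex domain $\Om\subset\R^N$, a function $f\in C^\infty(\overline\Om)$, and $\beta<1$, such that the minimizer of \eqref{energy} does not belong to $C^{\beta'}(\overline\Om)$ for any $\beta'>\beta$.
\item[(ii)] For every $s\in(\frac12,1)$ there are a bounded convex domain $\Om\subset\R^2$ and $f\in C^\infty(\overline\Om)$ such that the minimizer does not belong to $C^1(\overline\Om)$.
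\end{enumerate}
\end{theorem}

\begin{remark}
It was pointed out in \cite{FR} that, in smooth domains, the gradient bound does not distinguish between large and small $s$. Theorem~\ref{thm-opt} shows that the distinction appears at convex corners: the domain in {\rm(i)} is a thin wedge. We do not determine here the best H\"older exponent in convex domains for $s<\frac12$.
\end{remark}

We also obtain the counterpart of the $H^2$ estimate. The bilinear form $D_\Om$ is defined in \eqref{form} below.

\begin{theorem}[Sobolev regularity]\label{thm-Sob}
Let $s\in[\frac12,1)$, let $\Om$ be any bounded convex domain, and let $u$ be the minimizer of \eqref{energy}. If $f\in H^1(\Om)$, then $u\in H^{1+s}(\Om)$ and
\[
D_\Om(\n u,\n u)\le4\int_\Om\n f\cdot\n u\,dx.
\]
Moreover, if $s>\frac12$ then
\[
\|u\|_{H^{1+s}(\Om)}\le C\|f\|_{H^{1-s}(\Om)}\qquad\text{and}\qquad\|u\|_{H^{2s}(\Om)}\le C\|f\|_{L^2(\Om)},
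\]
with $C$ depending only on $N$, $s$, and $\Om$.
\end{theorem}

Two difficulties arise in the proof of Theorem~\ref{thm-Lip}. The first one is that blow-ups now live in arbitrary convex cones. In a half-space the possible homogeneities solve an explicit equation \cite{FR}, but no such equation is available in a general cone. We prove that, for $s\ge\frac12$, the first positive homogeneity is at least $1$ in every convex cone (Theorem~\ref{thm-cone}). For this we write the kernel as a mixture of Gaussians and prove an integrated Bochner inequality for each Gaussian. It contains a curvature term without a sign, whose average over the mixture is nonnegative when $s\ge\frac12$.

The second difficulty is that the homogeneity $1$ does occur, so that a blow-up argument would only give $C^{1-\e}$ regularity. We use instead an almost monotonicity formula for a quotient of two Caffarelli--Silvestre extensions. Its errors are summable over all scales, because of convexity.

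\begin{remark}[Earlier ideas used in the proofs]
The sign of the averaged curvature term comes from the concavity of Riesz potentials of order at most one inside a convex body \cite{HMP,OHara}. Its failure near a vertex for a larger order was observed in \cite{OHara}. Gaussian mixtures were used in convex geometry in \cite{ENT}. Lemma~\ref{lem-second} follows the $L^2$ method of \cite{CFM}, and the interpolation in Lemma~\ref{lem-two} is in the spirit of stochastic localization \cite{Eldan}. The description of homogeneities as eigenvalues on a half-sphere appears, in dimension one, in \cite{Fall,FR}.
\end{remark}

\subsection{Preliminaries and definitions}

We set
\begin{equation}\label{form}
D_\Om(u,v)=\frac{c_{N,s}}2\int_\Om\int_\Om\frac{(u(x)-u(y))\cdot(v(x)-v(y))}{|x-y|^{N+2s}}\,dxdy,
\end{equation}
for scalar or vector valued functions.

\begin{definition}
Let $B$ be a ball. A function $u\in H^s(\Om)$ is a \emph{Neumann solution} of $\Ds_\Om u=f$ in $B$ if $D_\Om(u,\vp)=\int_\Om f\vp$ for all $\vp\in C_c^\infty(B)$.
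\end{definition}

Cones are open, nonempty, and have vertex at the origin. We denote by $\gamma$ the standard Gaussian measure, and by $G_r$ the centered Gaussian density with covariance $r^2{\rm Id}$. We will use the following known results.

\smallskip
\noindent$\bullet$ \cite{BL} If $K$ is convex, then $G_r*1_K$ is log-concave. If $\mu$ is the normalized restriction to $K$ of a Gaussian measure with covariance $\theta\,{\rm Id}$, then
\begin{equation}\label{BL}
\Var_\mu(\vp)\le\theta\int|\n\vp|^2d\mu .
\end{equation}

\noindent$\bullet$ \cite[Theorem 3.2.1.3]{Grisvard} In a bounded convex domain, weak solutions of the Neumann problem for the Laplacian with $L^2$ right hand side belong to $H^2$ and satisfy $\partial_\nu u=0$.

\smallskip
\noindent$\bullet$ \cite{CK} In a bounded Lipschitz domain, the heat kernel of $(D_\Om,H^s(\Om))$ is at most $C\min\{t^{-N/2s},t|x-y|^{-N-2s}\}$ for $t\le1$. Integrating in time, and using the spectral gap for $t\ge1$, we see that the minimizer with datum $f-\frac1{|\Om|}\int_\Om f$ satisfies
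\begin{equation}\label{green}
|u(x)|\le C\int_\Om|f(y)|\,|x-y|^{2s-N}dy .
\end{equation}

\noindent$\bullet$ If $B_2\subset\Om$ and $\Ds_\Om v=f$ in $B_2$, then $v$ is $C^1$ near $0$ and
\begin{equation}\label{interior}
|\n v(0)|\le C\|v\|_{L^\infty(B_2)}+C\begin{cases}
\int_\Om|v|(1+|y|)^{-N-2s}dy+\|f\|_{L^\infty(B_2)}&\text{if }s>\frac12,\\[1mm]
\int_\Om|v|(1+|y|)^{-N-2}dy+\|f\|_{C^\alpha(B_2)}&\text{if }s=\frac12.
\end{cases}
\end{equation}
The first case is \cite[Theorem 2.4.3]{book} applied to $v1_\Om$, and the second one is \cite[Lemma 5.5]{FR}.

\subsection{Organization of the paper}

Section~\ref{sec2} contains the Bochner inequality and the proof of Theorem~\ref{thm-Sob}. Section~\ref{sec3} gives a Gaussian version of it in cones, and in Section~\ref{sec4} this is turned into the lower bound for the homogeneities. Theorem~\ref{thm-Lip} is proved in Section~\ref{sec5}, and Theorem~\ref{thm-opt} in Section~\ref{sec6}.

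\section{A Bochner inequality for the regional fractional Laplacian}\label{sec2}

By scaling, there is $c>0$ such that
\begin{equation}\label{mixture}
c_{N,s}|h|^{-N-2s}=c\int_0^\infty G_r(h)\,r^{-1-2s}dr .
\end{equation}
Given a convex domain $K$, let $m_r(x)=G_r*1_K(x)=\gamma\{\xi:x+r\xi\in K\}$. Differentiating $G_r$ twice, we find for $e\in\R^N$
\begin{equation}\label{hess}
-r^2D^2m_r(x)[e,e]=\int_{\{x+r\xi\in K\}}\big(|e|^2-(e\cdot\xi)^2\big)\,d\gamma(\xi).
\end{equation}
This quantity plays the role of the second fundamental form of $\partial K$.

\begin{lemma}\label{lem-curv}
Let $s\ge\frac12$, and let $K$ be a bounded convex domain or a convex cone. Let $w=(1+|x|)^{-k}$ for some $k\ge0$, and let $X\in H^1(K;w\,dx)$ be a vector field with $X\cdot\nu=0$ on $\partial K$. Given a measure $0\le\mu\le Cw\,dx$, set
\[
q(r)=-\int_KD^2m_r[X,X]\,d\mu .
\]
Then, for every $R>0$, $q$ is bounded below in $(0,R)$ and $\int_0^Rq(r)\,r^{1-2s}dr\ge0$.
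\end{lemma}

\begin{proof}
For each $\xi$, the function $\ell(x,\xi)=\sup\{r\le R:x+r\xi\in K\}$ is concave in $x\in K$. Since $2-2s\le1$, the function
\[
\int_0^Rm_r(x)\,r^{1-2s}dr=\frac1{2-2s}\int\ell(x,\xi)^{2-2s}d\gamma(\xi)
\]
is concave as well. The derivatives of $m_r$ are bounded on compact subsets of $K$, uniformly in $r$. Hence
\[
\int_0^RD^2m_r(x)[X(x),X(x)]\,r^{1-2s}dr\le0\qquad\text{for a.e. }x\in K.
\]
The lemma follows by Fubini's theorem once we show that $\int_K(D^2m_r[X,X])_+d\mu\le C$ for $r\le R$.

By log-concavity, $D^2m_r[X,X]\le(X\cdot\n m_r)^2/m_r$, and $m_r\ge c>0$ in $K$ for $r\le R$. The boundary condition gives
\[
X(x)\cdot\n m_r(x)=\int_{\partial K}G_r(x-y)\big(X(y)-X(x)\big)\cdot\nu(y)\,d\sigma(y).
\]
Extend $X$ to $H^1(\R^N;w\,dx)$. The trace inequality $\int_{\partial K}|g|^2w\,d\sigma\le C\|g\|_{L^2(w)}\|g\|_{H^1(w)}$, applied to $g=X(\cdot+h)-X$, yields
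\[
\int_{\partial K}|X(y+h)-X(y)|^2w(y+h)\,d\sigma(y)\le C|h|(1+|h|)^{2k}.
\]
Since $\int_{\partial K}G_r(x-y)\,d\sigma(y)\le C/r$, the Cauchy--Schwarz inequality gives
\[
\int_K(X\cdot\n m_r)^2w\,dx\le\frac Cr\int G_r(h)\,|h|(1+|h|)^{2k}dh\le C.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop-Bochner}
Let $s\ge\frac12$ and let $\Om$ be a bounded convex domain. If $u\in H^2(\Om)$ satisfies $\partial_\nu u=0$ and $\Delta u\in H^1(\Om)$, then
\[
D_\Om(u,-\Delta u)\ge\tfrac14D_\Om(\n u,\n u).
\]
\end{proposition}

\begin{proof}
Let $X=\n u$ and $L_ru(x)=\int_\Om(u(x)-u(y))G_r(x-y)\,dy$. We differentiate, and then use Young's inequality and \eqref{hess}:
\begin{align*}
2X\cdot\n L_ru(x)&=2\int_\Om\Big(|X(x)|^2-\frac{u(y)-u(x)}r\,\frac{X(x)\cdot(y-x)}r\Big)G_r(x-y)\,dy\\
&\ge-r^2D^2m_r[X,X]+\int_\Om\Big(|X(x)|^2-\frac{(u(y)-u(x))^2}{r^2}\Big)G_r(x-y)\,dy .
\end{align*}
We integrate in $x$, and use the variables $p=\frac{x+y}2$ and $h=y-x$ in the last term. For fixed $p$, the variable $h$ ranges over a symmetric convex set. The function $u(p+\frac h2)-u(p-\frac h2)$ is odd in $h$, and its gradient is $\frac12(X(x)+X(y))$. Thus, by \eqref{BL},
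\[
\iint\frac{(u(y)-u(x))^2}{r^2}\,G_r\le\iint\Big|\frac{X(x)+X(y)}2\Big|^2G_r=\iint\Big(|X(x)|^2-\frac{|X(x)-X(y)|^2}4\Big)G_r .
\]
With $q$ as in Lemma~\ref{lem-curv} and $\mu=1_\Om\,dx$, we obtain
\[
2\int_\Om(-\Delta u)L_ru\,dx\ge r^2q(r)+\frac14\int_\Om\int_\Om|X(x)-X(y)|^2G_r(x-y)\,dxdy.
\]
It remains to integrate against $r^{-1-2s}dr$ in $(0,R)$, let $R\to\infty$, and use \eqref{mixture}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-Sob}]
Let $E_k$ be the span of the first $k$ nonconstant Neumann eigenfunctions of the Laplacian in $\Om$. Let $u_k\in E_k$ solve $D_\Om(u_k,\vp)=\int f\vp$ for all $\vp\in E_k$. Then $u_k\to u$ in $H^s(\Om)$. Since $\Delta u_k\in E_k$, Proposition~\ref{prop-Bochner} gives
\[
\tfrac14D_\Om(\n u_k,\n u_k)\le-\int_\Om f\Delta u_k\,dx .
\]
If $f\in H^1(\Om)$, the right hand side equals $\int\n f\cdot\n u_k$. If $s>\frac12$, it is at most $C\|f\|_{H^{1-s}(\Om)}\|u_k\|_{H^{1+s}(\Om)}$, because extension by zero is bounded in $H^{1-s}$. Since $\|v\|_{H^{1+s}(\Om)}^2\le C(D_\Om(\n v,\n v)+\|v\|^2_{L^2(\Om)})$, the first two estimates follow as $k\to\infty$. The third one follows by interpolation with the energy estimate, which maps $H^s(\Om)^*$ to $H^s(\Om)$.
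\end{proof}

\section{A Gaussian inequality in convex cones}\label{sec3}

In this section $K$ is a convex cone, and $r>0$ and $\rho\in(0,1)$ are related by
\[
\rho=(1+r^2)^{-1/2}.
\]
We write $\cN=-\Delta+x\cdot\n$ and $P_\rho g(x)=\int g(\rho x+\sqrt{1-\rho^2}\,\xi)\,d\gamma(\xi)$, so that $P_\rho=\rho^{\cN}$ in $L^2(\R^N;\gamma)$. Since $\rho x+\sqrt{1-\rho^2}\,\xi=\rho(x+r\xi)$ and $K$ is a cone, we have
\begin{equation}\label{cone-id}
P_\rho1_K=m_r .
\end{equation}
Let $\pi_\rho$ be the law of $(x,\rho(x+r\xi))$ under $\gamma\otimes\gamma$, restricted to $K\times K$. It is symmetric. For $\vp\in H^1(K;\gamma)$ we define
\[
a_\rho=\iint\vp(x)^2d\pi_\rho,\qquad b_\rho=\iint\vp(x)\vp(y)\,d\pi_\rho,\qquad d_\rho=\iint|\n\vp(x)|^2d\pi_\rho .
\]
Notice that $b_\rho=\int(P_{\sqrt\rho}(\vp1_K))^2d\gamma$, and hence $0\le b_\rho\le a_\rho$. Our goal is the following.

\begin{proposition}\label{prop-Gauss}
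Let $s\ge\frac12$, and let $\vp\in H^1(K;\gamma)$ with $\int_K\vp\,d\gamma=0$. Then
\[
\int_0^\infty\Big(a_\rho-\frac{b_\rho}\rho\Big)\frac{dr}{r^{1+2s}}\ge0 .
\]
\end{proposition}

We need two lemmas. The first one is a second order version of \eqref{BL}.

\begin{lemma}\label{lem-second}
Let $\mu$ and $\theta$ be as in \eqref{BL}, and let $\vp\in C_c^\infty(\R^N)$. Then
\[
3\Var_\mu(\vp)\le2\theta\int|\n\vp|^2d\mu+\theta^{-1}|\Cov_\mu(\vp,x)|^2 .
\]
\end{lemma}

\begin{proof}
By scaling, translation and approximation, we may assume that $\mu$ is the normalized restriction of $\gamma$ to a smooth bounded convex set. Let $v$ solve $\cN v=\vp-\int\vp\,d\mu$ with $\partial_\nu v=0$. Then $\int\n v\,d\mu=\Cov_\mu(\vp,x)$. By the classical Bochner--Reilly formula and convexity, and then by \eqref{BL} applied to $\n v$,
\[
\Var_\mu(\vp)=\int(\cN v)^2d\mu\ge\int\big(|D^2v|^2+|\n v|^2\big)d\mu\ge2\int|\n v|^2d\mu-|\Cov_\mu(\vp,x)|^2 .
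\]
On the other hand, $2\Var_\mu(\vp)=2\int\n\vp\cdot\n v\,d\mu\le\int|\n\vp|^2d\mu+\int|\n v|^2d\mu$. The result follows by eliminating $\int|\n v|^2d\mu$.
\end{proof}

\begin{lemma}\label{lem-two}
For every $\vp\in H^1(K;\gamma)$ we have $a_\rho-b_\rho\le(1-\rho)d_\rho$ and
\begin{equation}\label{two}
d_\rho-\iint\frac{(\vp(y)-\rho\vp(x))^2}{1-\rho^2}\,d\pi_\rho\ge\frac12\Big(a_\rho-\frac{b_\rho}\rho\Big).
\end{equation}
\end{lemma}

The right hand side of \eqref{two} has no sign, so it is essential that the factor $\frac12$ does not depend on $\rho$.

\begin{proof}
By density we may take $\vp\in C_c^\infty(\R^N)$. We fix $\rho$ and drop it from $a,b,d$. For $\tau\in(\rho^2,1)$ let
\[
F=P_{\sqrt\tau}(\vp1_K),\qquad h=P_{\sqrt\tau}1_K,\qquad k=P_{\rho/\sqrt\tau}1_K,\qquad U=\frac Fh,\qquad v(\tau)=\int U^2hk\,d\gamma .
\]
The function $U$ is bounded. By dominated convergence, $v$ extends continuously to $[\rho^2,1]$, and
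\[
v(1)=a,\qquad v(\rho)=b,\qquad v(\rho^2)=\int_K\frac{(P_\rho(\vp1_K))^2}{P_\rho1_K}\,d\gamma .
\]
In particular,
\begin{equation}\label{square}
v(\rho^2)-2\rho v(\rho)+\rho^2v(1)=\int_K\frac{\big(P_\rho(\vp1_K)-\rho\vp P_\rho1_K\big)^2}{P_\rho1_K}\,d\gamma\ge0 .
\end{equation}

Let $\mu_p$ be the normalized restriction to $K$ of the Gaussian measure with mean $\sqrt\tau\,p$ and covariance $(1-\tau){\rm Id}$. Then $U(p)=\int\vp\,d\mu_p$ and $\n U(p)=\frac{\sqrt\tau}{1-\tau}\Cov_{\mu_p}(\vp,x)$, which is bounded by \eqref{BL}. We have $2\tau\partial_\tau F=\cN F$, $2\tau\partial_\tau h=\cN h$, $2\tau\partial_\tau k=-\cN k$, and
\[
2U\cN F-U^2\cN h-\cN(hU^2)=2h|\n U|^2 .
\]
Therefore
\[
v'(\tau)=\frac1\tau\int|\n U|^2hk\,d\gamma=\frac1{(1-\tau)^2}\int|\Cov_{\mu_p}(\vp,x)|^2hk\,d\gamma(p).
\]
By the semigroup property, $\int(\int g\,d\mu_p)\,hk\,d\gamma(p)=\iint g(x)\,d\pi_\rho$ for any bounded $g$. We apply \eqref{BL} and Lemma~\ref{lem-second} to $\mu_p$ and integrate against $hk\,d\gamma(p)$. This gives
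\[
a-v\le(1-\tau)d\qquad\text{and}\qquad3(a-v)\le(1-\tau)(2d+v').
\]
In terms of $E(\tau)=(1-\tau)d-a+v(\tau)$, these inequalities say that $E\ge0$ and that $(1-\tau)^{-3}E(\tau)$ is nondecreasing. The first claim of the lemma is $E(\rho)\ge0$.

Now \eqref{square} reads $(1-\rho)^2(d-a)\le E(\rho^2)-2\rho E(\rho)$. Since $E(\rho^2)\le(1+\rho)^3E(\rho)$, we get
\[
(1-\rho)^3(d-a)\le(1-\rho)\big((1+\rho)^3-2\rho\big)E(\rho)=(1+2\rho^2-2\rho^3-\rho^4)E(\rho).
\]
Finally, the difference of the two sides of \eqref{two}, multiplied by $2\rho(1-\rho^2)$, equals
\[
2\rho(1-\rho^2)d-\rho(3+\rho^2)a+(1+3\rho^2)b=(1+3\rho^2)E(\rho)-(1-\rho)^3(d-a).
\]
This is at least $\rho^2(1+\rho)^2E(\rho)\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-Gauss}]
Let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2(K;\gamma)$, and set
\[
T_r\vp=\vp P_\rho1_K-\rho^{-1}P_\rho(\vp1_K),\qquad A_R(\vp,\psi)=\int_0^R\langle T_r\vp,\psi\rangle\frac{dr}{r^{1+2s}} .
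\]
The operator $T_r$ is symmetric and $\langle T_r\vp,\vp\rangle=a_\rho-b_\rho/\rho$. By the first claim of Lemma~\ref{lem-two}, this is at most $r^2\|\vp\|^2_{H^1(K;\gamma)}$ in absolute value. Hence $A_R$ is a bounded symmetric form on $H^1(K;\gamma)$.

The Neumann problem for $\cN$ in $K$ has a basis of eigenfunctions of the form $Q(|x|^2)\,|x|^\sigma Y(x/|x|)$. Here $Q$ is a Laguerre polynomial, $\sigma\ge0$, and $Y$ is a Neumann eigenfunction of $K\cap S^{N-1}$ with eigenvalue $\sigma(\sigma+N-2)$. The factor $|x|^\sigma Y$ is harmonic with zero Neumann data, so it belongs to $H^2_{\rm loc}(\overline K)$. By homogeneity, the gradients of these eigenfunctions satisfy the assumptions of Lemma~\ref{lem-curv}. By \eqref{BL}, the nonzero eigenvalues are at least $1$.

Let $E_k$ be the span of the first $k$ nonconstant eigenfunctions, let $\vp\in E_k$, and let $X=\n\vp$. We differentiate the kernel of $P_\rho$, and write $y=\rho(x+r\xi)$. By Young's inequality and \eqref{hess},
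\begin{align*}
2X\cdot\n T_r\vp(x)&=2\int_{\{y\in K\}}\Big(|X(x)|^2-\frac{\vp(y)-\rho\vp(x)}{\sqrt{1-\rho^2}}\,X(x)\cdot\xi\Big)d\gamma(\xi)\\
&\ge-r^2D^2m_r[X,X]+\int_{\{y\in K\}}\Big(|X(x)|^2-\frac{(\vp(y)-\rho\vp(x))^2}{1-\rho^2}\Big)d\gamma(\xi).
\end{align*}
Integrating against $d\gamma(x)$ in $K$ and using \eqref{two}, we find
\[
2\langle T_r\vp,\cN\vp\rangle\ge r^2q(r)+\tfrac12\langle T_r\vp,\vp\rangle,
\]
with $q$ as in Lemma~\ref{lem-curv} and $\mu=\gamma$. That lemma then yields
\[
A_R\big(\vp,(\cN-\tfrac14)\vp\big)\ge0\qquad\text{for all }\vp\in E_k .
\]
Take as $\vp$ an eigenvector of the restriction of $A_R$ to $E_k$, with eigenvalue $\lambda$. Since $\cN$ preserves $E_k$, we get $\lambda\langle\vp,(\cN-\frac14)\vp\rangle\ge0$, and so $\lambda\ge0$. Thus $A_R$ is nonnegative on every $E_k$, and by density on all functions of $H^1(K;\gamma)$ with zero mean. For such functions $0\le b_\rho\le\rho\langle\vp,\vp\rangle$, and we can let $R\to\infty$.
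\end{proof}

\section{Homogeneities in convex cones}\label{sec4}

\subsection{An extension problem}

Here $s\in(0,1)$, and $\Om$ is a convex domain, possibly unbounded, such that
\begin{equation}\label{kappa}
0\in\overline\Om\qquad\text{and}\qquad\Om\cap B_1\ \text{contains a ball of radius }\kappa .
\end{equation}
Constants may depend on $N$, $s$, and $\kappa$. We write $z=(x,t)\in\R^{N+1}_+$ and $B_R^+=\{|z|<R,\ t>0\}$.

Let $\cP g$ be the convolution of $g$ with the Poisson kernel $p_{N,s}t^{2s}|z|^{-N-2s}$. By \cite{CS}, ${\rm div}(t^{1-2s}\n\cP g)=0$. Moreover, if $g\in H^s(\R^N)$ and $\Psi$ has finite energy and trace in $H^s(\R^N)$, then
\begin{equation}\label{CS}
\int t^{1-2s}\n\cP g\cdot\n\Psi\,dz=c_sD_{\R^N}\big(g,\Psi(\cdot,0)\big).
\end{equation}
We define
\[
\Theta=\cP1_\Om,\qquad\om=t^{1-2s}\Theta^2,\qquad Z=t^{2s}/\Theta,\qquad n=N+2-2s .
\]
By convexity and \eqref{kappa}, $|\Om\cap B_\varrho(x)|\ge c\varrho^N$ for $x\in\overline\Om$ and $\varrho$ in bounded sets. Hence, in each $B_R^+$, and with constants depending also on $R$,
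\begin{equation}\label{Theta}
\Theta\asymp\Big(\frac t{t+\dist(x,\Om)}\Big)^{2s},\qquad|\n\Theta|\le\frac{C\Theta}t,\qquad\om(x,t')\le C\Big(\frac{t'}t\Big)^{1-2s}\om(x,t)\ \text{ for }t'<t .
\end{equation}
Let $\cH$ be the set of functions $\Psi\in H^1_{\rm loc}(\R^{N+1}_+)$ with bounded support and $\int\om|\n\Psi|^2<\infty$.

\begin{lemma}\label{lem-space}
Every $\Psi\in\cH$ has a trace $\psi$ on $\Om$. There is $q>2$ such that, if $\Psi$ is supported in $\{|z|\le R\}$, then
\[
\|\Psi\|_{L^q(\om)}+\|\psi\|_{H^s(\Om)}\le C_R\|\n\Psi\|_{L^2(\om)} .
\]
The embedding of these functions in $L^2(\om)$ is compact. Each of them is a limit in energy of Lipschitz functions supported in a slightly larger ball.
\end{lemma}

\begin{proof}
For $0<\epsilon<2-2s$, \eqref{Theta} gives $\int_0^t\tau^{-\epsilon}\om(x,\tau)\,d\tau\le Ct^{1-\epsilon}\om(x,t)$. By Hardy's inequality in the variable $t$,
\[
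\int t^{-\epsilon}\om\Psi^2\le C\int t^{2-\epsilon}\om|\partial_t\Psi|^2 .
\]
Together with Rellich's theorem, this gives compactness. On a Whitney cube $Q$ of $\R^{N+1}_+$ the weight is comparable to a constant, and $\int_Q\om\ge ct^{N+2+2s}$. Summing the Sobolev inequalities of these cubes, we get for $q$ close to $2$
\[
\|\Psi\|^2_{L^q(\om)}\le C\int t^{-\epsilon}\om\big(t^2|\n\Psi|^2+\Psi^2\big),\qquad\epsilon=(N+2+2s)\big(1-\tfrac2q\big).
\]
This proves the $L^q$ bound. Above $\Om$ we have $\om\asymp t^{1-2s}$. So the trace estimate follows from the usual one, after extending $\Psi$ in the variable $x$ across the boundary of the Lipschitz domain $\Om\cap B_{R+1}$.

Finally, by \eqref{Theta}, the energy of $\Psi(x,\max\{t,\delta\})$ in $\{t<\delta\}$ is at most $C\delta\int(\om|\n\Psi|^2)(x,\delta)\,dx$. This tends to zero along a sequence $\delta\to0$. These functions do not depend on $t$ near $t=0$, and can be mollified.
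\end{proof}

\begin{definition}
A function $W$ has \emph{flux} $g$ in $B_R$ if $\zeta W\in\cH$ for all $\zeta\in C_c^\infty(\{|z|<R\})$, and
\[
\int\om\n W\cdot\n\Psi\,dz=\int_\Om g\psi\,dx
\]
for all $\Psi\in\cH$ with compact support in $\{|z|<R\}$.
\end{definition}

\begin{lemma}\label{lem-ext}
\begin{enumerate}
\item[(i)] Let $u\in H^s(\Om)\cap L^\infty(\Om)$ and $W=\cP(u1_\Om)/\Theta$. Then $W$ is bounded, has finite energy and trace $u$, and
\[
\int\om\n W\cdot\n\Psi\,dz=c_sD_\Om(u,\psi)\qquad\text{for all }\Psi\in\cH .
\]
\item[(ii)] The function $Z$ is locally bounded, and has trace $0$ and flux $-2s$.
\item[(iii)] If $W$ has flux $g$ in $B_2$ and $p>\frac N{2s}$, then
\[
\|W\|_{L^\infty(B_1^+)}\le C\big(\|W\|_{L^2(B_2^+;\om)}+\|g\|_{L^p(\Om\cap B_2)}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $0\le g_j\uparrow1_\Om$ be Lipschitz with compact support in $\Om$. Set $\Theta_j=\cP g_j$, $V_j=\cP(g_ju)$, and $W_j=V_j/\Theta_j$, so that $|W_j|\le\|u\|_{L^\infty}$. We have
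\[
\Theta_j^2\n W_j\cdot\n\Psi=\n V_j\cdot\n(\Theta_j\Psi)-\n\Theta_j\cdot\n(V_j\Psi).
\]
The functions $\Theta_j\Psi$ and $V_j\Psi$ are admissible in \eqref{CS} if $\Psi$ is Lipschitz with compact support, and also if $\Psi=W_j$, with $\psi=u$. In both cases we obtain
\[
\int t^{1-2s}\Theta_j^2\n W_j\cdot\n\Psi=c_s\frac{c_{N,s}}2\iint g_j(x)g_j(y)\frac{(u(x)-u(y))(\psi(x)-\psi(y))}{|x-y|^{N+2s}} .
\]
The second case shows that $\Theta_j\n W_j$ is bounded in $L^2(t^{1-2s})$, so it converges weakly to its pointwise limit $\Theta\n W$. We pass to the limit in the first case, and conclude by density.

(ii) By \eqref{Theta}, $Z\asymp(t+\dist(x,\Om))^{2s}$ and $\om|\n Z|^2\le Ct^{2s-1}$. The field $\om\n Z=t^{1-2s}(\Theta\n t^{2s}-t^{2s}\n\Theta)$ is divergence free. Its last component is $2s\Theta-t\partial_t\Theta$, which is bounded and tends a.e.\ to $2s1_\Om$ as $t\to0$.

(iii) Write $W=W_1+W_2$, where $W_1\in\cH$ vanishes outside $B_2^+$ and has flux $g$. We test with $(\pm W_1-k)_+$ and use the embedding of traces in $L^{2N/(N-2s)}$. Stampacchia's iteration then bounds the trace of $W_1$ by $k_0=C\|g\|_{L^p}$. Testing with $k=k_0$ gives $|W_1|\le k_0$. The function $W_2$ has zero flux, so its truncations satisfy the Caccioppoli inequality. De Giorgi's iteration, with the $L^q$ bound of Lemma~\ref{lem-space}, gives the estimate for $W_2$.
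\end{proof}

\subsection{The first homogeneity}

Let now $\Om=K$ be a convex cone, and let $S=\{|z|=1,\ t>0\}$. Then $\Theta$ is homogeneous of degree zero, and in polar coordinates $\om\,dz=\varrho^{n-1}d\varrho\;\om\,d\sigma$. By Lemma~\ref{lem-space}, the form $\int_S\om|\n Y|^2$ has discrete spectrum in $L^2(S;\om)$, and Lipschitz functions are dense in its domain. We write its first nonzero eigenvalue as
\[
\beta(K)\big(\beta(K)+n-2\big),\qquad\beta(K)>0 .
\]
If $Y$ is a corresponding eigenfunction, then $|z|^{\beta(K)}Y$ has zero flux.

\begin{theorem}\label{thm-cone}
If $s\ge\frac12$, then $\beta(K)\ge1$ for every convex cone $K\subset\R^N$.
\end{theorem}

Equality holds when $K$ is invariant under translations in a direction $e$, since $e\cdot x$ then has zero flux.

\begin{proof}
Consider the probability measures $d\mu_t(r)=c\,t^{2s}r^{-1-2s}e^{-t^2/2r^2}dr$ on $(0,\infty)$. The Poisson kernel equals $\int G_r\,d\mu_t(r)$. So, by \eqref{cone-id},
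\begin{equation}\label{Theta-OU}
\Theta=\int_0^\infty P_\rho1_K\,d\mu_t(r).
\end{equation}
For $j>-2s$ let $e_j(t)=\int\rho^j\,d\mu_t(r)$ and $\Lambda_j=2sc\int_0^\infty(1-\rho^j)r^{-1-2s}dr$. The function $k(t,\tau)=t^{2s}\tau^{-1-s}e^{-t^2/2\tau}$ satisfies $k_{tt}+(\frac{1-2s}t-t)k_t=2((1+\tau)k)_\tau$. Setting $\tau=r^2$ and integrating by parts, we obtain the equation in
\[
e_j''+\Big(\frac{1-2s}t-t\Big)e_j'=je_j,\qquad e_j(0)=1,\qquad-\lim_{t\to0}t^{1-2s}e_j'=\Lambda_j .
\]
The two boundary values follow from the definition of $e_j$. Since $e_j>0$, testing this equation with $\phi^2/e_j$ gives
\[
\int_0^\infty(\phi'^2+j\phi^2)\,t^{1-2s}e^{-t^2/2}dt\ge\Lambda_j\,\phi(0)^2
\]
for every $\phi$ in the corresponding weighted $H^1$ space.

Fix $\beta\in(0,1)$, so that $\beta<2s$, and let $d\Gamma=t^{1-2s}e^{-t^2/2}dt\,d\gamma(x)$. Let $V\in H^1(\Gamma)$ have trace $v$. We expand $V$ in Hermite polynomials in $x$, and apply the last inequality with $j=i-\beta$ to the terms of degree $i$. This gives
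\[
\int(|\n V|^2-\beta V^2)\,d\Gamma\ge2sc\int_0^\infty\!\!\int v\,(v-\rho^{-\beta}P_\rho v)\,d\gamma\,\frac{dr}{r^{1+2s}} .
\]
Similarly, if $0\le g\le1_K$ is Lipschitz and $\Theta_g=\int P_\rho g\,d\mu_t(r)$, then $\Theta_g\in H^1(\Gamma)$, and the equations for the functions $e_i$ give
\[
\int\n\Theta_g\cdot\n V\,d\Gamma=2sc\int_0^\infty\!\!\int v\,(g-P_\rho g)\,d\gamma\,\frac{dr}{r^{1+2s}} .
\]
Let $W$ be bounded and Lipschitz, with trace $\vp$. Since $\Theta_g^2|\n W|^2=|\n(\Theta_gW)|^2-\n\Theta_g\cdot\n(\Theta_gW^2)$, we deduce
\[
\int\Theta_g^2(|\n W|^2-\beta W^2)\,d\Gamma\ge2sc\int_0^\infty\!\!\iint g(x)g(y)\big(\vp(x)^2-\rho^{-\beta}\vp(x)\vp(y)\big)\,d\pi_\rho\,\frac{dr}{r^{1+2s}} .
\]
By symmetry, the last bracket can be replaced by $\frac12(\vp(x)-\vp(y))^2-(\rho^{-\beta}-1)\vp(x)\vp(y)$. Hence the inner integral is bounded by $C\min\{r^2,r^\beta\}$, uniformly in $g$, and we can let $g\uparrow1_K$. By \eqref{Theta-OU} and $b_\rho\ge0$,
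\[
\int\Theta^2(|\n W|^2-\beta W^2)\,d\Gamma\ge2sc\int_0^\infty\Big(a_\rho-\frac{b_\rho}\rho\Big)\frac{dr}{r^{1+2s}} .
\]
After subtracting a constant from $W$, the right hand side is nonnegative by Proposition~\ref{prop-Gauss}. Letting $\beta\uparrow1$, we conclude that
\[
\min_{l\in\R}\int\Theta^2(W-l)^2d\Gamma\le\int\Theta^2|\n W|^2d\Gamma .
\]
By truncation, this holds for all Lipschitz functions $W$. Take $W=|z|\,Y(z/|z|)$, with $Y$ Lipschitz and $\int_S\om Y=0$. Since $|z|^2$ has mean $n$ with respect to $\Theta^2d\Gamma$, we get $n\int_S\om Y^2\le\int_S\om(Y^2+|\n Y|^2)$. Thus the first nonzero eigenvalue is at least $n-1$.
\end{proof}

We will use $\beta(K)$ through the following Poincar\'e inequality, which holds for all $s\in(0,1)$.

\begin{lemma}\label{lem-Poin}
Let $K$ be a convex cone and $0<\beta\le\min\{1,\beta(K)\}$. Then every Lipschitz function $W$ satisfies
\[
2\beta\min_{l\in\R}\int_{B_1^+}\om(W-l)^2dz\le\int_{B_1^+}(1-|z|^2)\,\om|\n W|^2dz .
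\]
\end{lemma}

\begin{proof}
We split $W$ into its radial part and a part with zero $\om$-mean on each half-sphere. Both sides split accordingly. For the second part, we use the definition of $\beta(K)$ on each half-sphere, and on each ray the inequality
\[
\int_0^1\Big[(1-\varrho^2)\Big(\phi'^2+\frac{\beta(\beta+n-2)}{\varrho^2}\phi^2\Big)-2\beta\phi^2\Big]\varrho^{n-1}d\varrho=\int_0^1(1-\varrho^2)\Big(\phi'-\frac{\beta\phi}\varrho\Big)^2\varrho^{n-1}d\varrho\ge0 .
\]
For the radial part, the operator $-\varrho^{1-n}((1-\varrho^2)\varrho^{n-1}\phi')'$ is diagonalized by orthogonal polynomials in $\varrho^2$, with eigenvalues $2k(2k+n)$, $k\ge0$. The nonzero ones exceed $2\beta$.
\end{proof}

\section{Regional Neumann problem in convex domains}\label{sec5}

\subsection{Growth near the boundary}

Let $\Om$ be a convex domain satisfying \eqref{kappa}, with $0\in\partial\Om$. We say that a family of convex cones $K_r$, $0<r<r_0$, \emph{approximates} $\Om$ with constant $C_0$ if $K_r\cap B_2\subset\Om/r$ and
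\begin{equation}\label{Dini}
\int_0^{r_0}\e(r)\frac{dr}r\le C_0,\qquad\text{where}\quad\e(r)=\int_{K_r\triangle(\Om/r)}\frac{dx}{(1+|x|)^{N+2s}} .
\end{equation}
The convergence of $\Om/r$ to the tangent cone can be arbitrarily slow, so the cones must be allowed to change with $r$.

\begin{lemma}\label{lem-cones}
There is always such a family, with $r_0=\kappa$ and $C_0=C_0(N,s)$.
\end{lemma}

\begin{proof}
We may assume that $\Om\subset\{x_N>0\}$. For $r<\kappa$, let $K_r$ be the cone generated by the nonempty convex set $\Om\cap\{x_N=2r\}$. Given $x$ with $x_N>0$, write $\{\lambda>0:\lambda x\in\Om\}=(0,\lambda_x)$, with $\lambda_x\in[0,\infty]$. Then
\[
x\in\Om/r\iff r<\lambda_x,\qquad\qquad x\in K_r\iff r<\lambda_x\,x_N/2 .
\]
Thus $K_r\cap\{x_N\le2\}\subset\Om/r$. Moreover, by Fubini's theorem,
\[
\int_0^{\kappa}\e(r)\frac{dr}r\le\int_{\{x_N>0\}}\frac{|\log(x_N/2)|}{(1+|x|)^{N+2s}}\,dx<\infty .\qedhere
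\]
\end{proof}

\begin{proposition}\label{prop-growth}
Let $s\in(0,1)$, $\beta\in(0,1]$, $\alpha>0$, and $\frac N{2s}<p\le\infty$. Assume that $\Om$ is approximated by cones with $\beta(K_r)\ge\beta$. Let $W$ have flux $g$ in $B_1$, with
\[
\|W\|_{L^2(B_1^+;\om)}\le1\qquad\text{and}\qquad r^{2s-N/p}\|g\|_{L^p(\Om\cap B_r)}\le r^{\beta+\alpha}\quad\text{for }r\le1 .
\]
Then
\[
\osc_{B_r^+}W\le Cr^\beta\qquad\text{for }r\le\tfrac12,
\]
with $C$ depending only on $N,s,\beta,\alpha,p,\kappa,r_0$, and $C_0$.
\end{proposition}

\begin{proof}
We may assume $r_0\le\frac12$. Let $W_r(z)=W(rz)$, $\Theta_r(z)=\Theta(rz)=\cP1_{\Om/r}(z)$, and $\om_r=t^{1-2s}\Theta_r^2$. The domain $\Om/r$ satisfies \eqref{kappa}, and $W_r$ has flux $r^{2s}g(r\,\cdot)$ with respect to it. Set
\[
J(r)=\min_{l\in\R}\int_{B_1^+}\om_r(W_r-l)^2,\qquad\cM(r)=\int_{B_1^+}\om_r,\qquad\cO(r)=\osc_{B_r^+}W .
\]
By Lemma~\ref{lem-ext}(iii),
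\begin{equation}\label{OJ}
\cO(r)^2\le C\big(J(2r)+r^{2\beta}\big)\qquad\text{for }r\le\tfrac12 .
\end{equation}
So it suffices to bound $\Phi(r)=r^{-2\beta}J(r)$.

\smallskip
\noindent\emph{Step 1: the derivative of $J$.} The sets $\Om/r$ decrease as $r$ increases. Hence $z\cdot\n\Theta_r\le0$, and $\cM$ is bounded and nonincreasing. Since $J(r)=r^{-n}\min_l\int_{B_r^+}\om(W-l)^2$, the function $J$ is locally Lipschitz in $(0,r_0)$. Let $l$ be the minimizing constant. By the divergence theorem, for a.e.\ $r$,
\begin{align*}
rJ'(r)&=\int_S\om_r(W_r-l)^2-nJ(r)\\
&=2\int_{B_1^+}\om_r(W_r-l)\,z\cdot\n W_r+\int_{B_1^+}t^{1-2s}(W_r-l)^2\,z\cdot\n\Theta_r^2 .
\end{align*}
There is no contribution from $\{t=0\}$, because $t\om_r\to0$. In the same way, $r\cM'(r)=\int_{B_1^+}t^{1-2s}z\cdot\n\Theta_r^2$. We test the equation for $W_r$ with $(1-|z|^2)_+(W_r-l)$, and use that $|W_r-l|\le\cO(r)$ in $B_1^+$. This gives
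\begin{equation}\label{step1}
rJ'(r)\ge\int_{B_1^+}(1-|z|^2)\,\om_r|\n W_r|^2-Cr^{\beta+\alpha}\cO(r)-r|\cM'(r)|\,\cO(r)^2 .
\end{equation}

\noindent\emph{Step 2: comparison with the cone.} Let $\widetilde\Theta$ and $\widetilde\om$ correspond to $K_r$. The set $K_r\setminus(\Om/r)$ does not meet $B_2$, and $\Theta_r\ge ct^{2s}$ in $B_1^+$. Hence $\widetilde\Theta\le\Theta_r+C\e(r)t^{2s}\le(1+C\e(r))\Theta_r$ in $B_1^+$. Also, $\om_r-\widetilde\om\le2t^{1-2s}\cP1_{(\Om/r)\setminus K_r}$, and $\int_{B_1^+}t\,|z-(y,0)|^{-N-2s}dz\le C(1+|y|)^{-N-2s}$. Therefore
\[
\widetilde\om\le(1+C\e(r))\,\om_r\quad\text{in }B_1^+,\qquad\qquad\int_{B_1^+}(\om_r-\widetilde\om)_+\le C\e(r).
\]
By the first bound and Lemma~\ref{lem-space}, Lemma~\ref{lem-Poin} for $K_r$ applies to $W_r$. Using both bounds and $J\le C\cO^2$, we get
\begin{equation}\label{step2}
\int_{B_1^+}(1-|z|^2)\,\om_r|\n W_r|^2\ge2\beta J(r)-C\e(r)\cO(r)^2 .
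\end{equation}

\noindent\emph{Step 3: conclusion.} Let $\eta(r)=\e(r)+r|\cM'(r)|+r^\alpha$, so that $\int_0^{r_0}\eta\,\frac{dr}r\le C$. By \eqref{OJ}, \eqref{step1} and \eqref{step2},
\[
r\Phi'(r)\ge-C\eta(r)\big(1+\Phi(2r)\big)\qquad\text{for a.e. }r<r_0 .
\]
Moreover, $\Phi\le C$ in $[r_0,1]$. Thus $\Phi^*(r)=1+\sup_{[r,1]}\Phi$ satisfies
\[
\Phi^*(r)\le C+C\int_r^{r_0}\eta(\tau)\Phi^*(\tau)\frac{d\tau}\tau ,
\]
and it is bounded by Gronwall's lemma.
\end{proof}

\subsection{Gradient estimates}

We can now prove a local version of the main result.

\begin{theorem}\label{thm-local}
Let $s\in[\frac12,1)$ and $\alpha\in(0,1)$. Let $\Om\ni0$ be a bounded convex domain such that $\Om\cap B_1(x)$ contains a ball of radius $\kappa$ for every $x\in\overline\Om$. Let $u$ be a bounded Neumann solution of $\Ds_\Om u=f$ in $B_2$. Then
\[
|\n u(0)|\le C\Big(\|u\|_{L^\infty(\Om\cap B_3)}+\int_\Om\frac{|u(y)|\,dy}{(1+|y|)^{N+2s}}+\|f\|\Big),
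\]
where $\|f\|$ is the norm in $L^\infty(\Om\cap B_2)$ if $s>\frac12$, and in $C^\alpha(\overline\Om\cap B_2)$ if $s=\frac12$. The constant depends only on $N,s,\kappa$, and $\alpha$.
\end{theorem}

\begin{proof}
Assume that the bracket equals $1$, and let $d=\dist(0,\partial\Om)$. If $d\ge\frac18$, the result follows from \eqref{interior}. Otherwise, let $x_0\in\partial\Om$ with $|x_0|=d$, and let $W=\cP(u1_\Om)/\Theta$. In the unit ball centered at $x_0$, the function $W$ has flux $c_sf$, and $\om W^2=t^{1-2s}|\cP(u1_\Om)|^2\le Ct^{1-2s}$.

By Lemma~\ref{lem-cones} and Theorem~\ref{thm-cone}, we can use Proposition~\ref{prop-growth} at $x_0$, with $\beta=1$ and $p=\infty$. If $s>\frac12$ we apply it to $W$, with $2s-1$ in place of $\alpha$. If $s=\frac12$ we apply it to $W+c_sf(x_0)Z$, which has trace $u$ and flux $c_s(f-f(x_0))$. In both cases $u$ has a limit $u(x_0)$ at $x_0$, and
\[
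|u(y)-u(x_0)|\le C|y-x_0|\qquad\text{in }\Om\cap B_{1/2}(x_0).
\]

Let $v(y)=d^{-1}(u(dy/2)-u(x_0))$, which is defined in $2\Om/d\supset B_2$. It solves the regional equation in $B_2$ with right hand side $2^{-2s}d^{2s-1}f(dy/2)$. Moreover,
\[
|v(y)|\le C(1+|y|)\quad\text{for }|y|\le\tfrac1{2d},\qquad\int_{\{|y|>\frac1{2d}\}}\frac{|v(y)|}{|y|^{N+2s}}\,dy\le Cd^{2s-1}.
\]
Hence the right hand side of \eqref{interior} is bounded, and $|\n u(0)|=2|\n v(0)|\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-Lip}]
By convexity, the domains $(\Om-x)/R$, with $x\in\Om$ and $R\le{\rm diam}\,\Om$, satisfy the assumption of Theorem~\ref{thm-local} with the same $\kappa$. Part (ii) follows from this and \eqref{green}.

For (i), assume first that $f$ is bounded. Fix $x\in\Om$, and let $R_k=2^{-k}{\rm diam}\,\Om$. Let $f_k$ be the restriction of $f$ to $\{R_{k+1}\le|y-x|<R_k\}$, and let $u_k$ be the minimizer with datum $f_k-\frac1{|\Om|}\int f_k$. With $R=R_k/8$, \eqref{green} gives
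\[
\|u_k\|_{L^\infty(\Om\cap B_{3R}(x))}+R^{2s}\int_\Om\frac{|u_k(y)|\,dy}{(R+|y-x|)^{N+2s}}\le CR^{2s-N}\|f_k\|_{L^1} .
\]
In $B_{2R}(x)$ the datum is a constant, bounded by $C\|f_k\|_{L^1}$. By Theorem~\ref{thm-local} at scale $R$,
\[
|\n u_k(x)|\le CR^{2s-1-N}\|f_k\|_{L^1}\le C\int_\Om\frac{|f_k(y)|}{|x-y|^{N+1-2s}}\,dy .
\]
The remainder $u-\sum_{j<k}u_j$ corresponds to $f1_{B_{R_k}(x)}$. By \eqref{green} and Theorem~\ref{thm-local}, its gradient at $x$ is at most $CR_k^{2s-1}\|f\|_{L^\infty}$, which tends to zero. Summing in $k$, we obtain \eqref{potential}. The case $f\in L^2(\Om)$ follows by approximation, since the right hand side of \eqref{potential} is bounded in $L^2(\Om)$ by $C\|f\|_{L^2(\Om)}$.
\end{proof}

\section{Counterexamples}\label{sec6}

We first show that Theorem~\ref{thm-cone} fails below $s=\frac12$.

\begin{lemma}\label{lem-wedge}
Let $s<\frac12$ and $K=\{x\in\R^N:|x_2|<x_1\tan\vartheta\}$. If $\vartheta>0$ is small, then $\beta(K)<1$.
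\end{lemma}

\begin{proof}
The function $\Theta$ depends only on $z'=(x_1,x_2,t)$, and it coincides with the one for $N=2$. Let $e_\pm=(\cos\vartheta,\pm\sin\vartheta,0)$, and define
\[
H(z)=\sum_\pm\int_0^\infty\big(|z'-ye_\pm|^{-2s}-y^{-2s}\big)\,dy .
\]
Since $2s<1$, $H$ is continuous up to $t=0$ and homogeneous of degree $1-2s$, and $|\n H|\le Ct^{-2s}$. As $\vartheta\to0$, its values at the points of $K\times\{0\}$ with $|z'|=1$ tend uniformly to $\frac2{1-2s}$. We fix $\vartheta$ so that $H>0$ on $K\times\{0\}$.

Let $\mathcal L=\Delta+\frac{1-2s}t\partial_t$ and $I=t^{2s}\sum_\pm\int_0^\infty|z'-ye_\pm|^{-2-2s}dy$. By direct differentiation and by the divergence theorem, respectively,
\[
\mathcal L(t^{2s}H)=-4sI,\qquad\qquad\mathcal L(x_1\Theta)=2\partial_1\Theta=2p_{2,s}\sin\vartheta\;I .
\]
So $V=x_1\Theta+At^{2s}H$ satisfies $\mathcal LV=0$ for a suitable $A>0$. Let $W_1=V/\Theta=x_1+AZH$. It is homogeneous of degree $1$, it has locally finite energy, and its trace is $x_1$. The field $\om\n W_1$ is divergence free, and its last component is $A(2s\Theta-t\partial_t\Theta)H+At\Theta\,\partial_tH$. As in Lemma~\ref{lem-ext}(ii), it follows that $W_1$ has flux $-2sAH$.

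If $U$ is homogeneous of degree $\sigma$ and has flux $g$, then testing with $\zeta(|z|)Y(z/|z|)$ gives
\[
\int_S\om\big(\n_SU\cdot\n_SY-\sigma(\sigma+n-2)UY\big)=\int_{K\cap S^{N-1}}gY .
\]
We apply this to $W_1$ and to $Z$, which has degree $2s<1$ and trace zero. The form $Q(Y,Y')=\int_S\om(\n_SY\cdot\n_SY'-(n-1)YY')$ then satisfies
\[
Q(W_1,W_1)=-2sA\int_{K\cap S^{N-1}}Hx_1<0,\qquad Q(W_1,Z)=0,\qquad Q(Z,Z)<0 .
\]
Thus $Q$ is negative definite on a plane. By the min-max principle, the first nonzero eigenvalue is less than $n-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-opt}(i)]
Let $K$ be as in Lemma~\ref{lem-wedge}, let $\beta=\beta(K)$, and let $\Om=K\cap B_1$. In Steps 1 and 2, the functions $\Theta,\om,Z$ correspond to $K$.

\smallskip
\noindent\emph{Step 1: a singular solution in the cone.} Let $W_*=|z|^\beta Y\not\equiv0$ have zero flux. It is locally bounded by Lemma~\ref{lem-ext}(iii). We claim that its trace $u_*$ is not zero. Otherwise, $V=\Theta W_*$ solves $\mathcal LV=0$, with $|V|\le C|z|^\beta$ and $V(\cdot,t)\to0$ in $L^1_{\rm loc}$ as $t\to0$. Take the Fourier transform in $x$. For nonzero frequencies, the solution of the resulting ODE that vanishes at $t=0$ grows exponentially. Hence $V$ is a polynomial in $x$, and since $\beta<1$ we get $V=ct^{2s}$. Then $W_*=cZ$ has flux $-2sc\ne0$, a contradiction.

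\smallskip
\noindent\emph{Step 2: localization.} Let $\zeta(z)$ be a cutoff function equal to $1$ for $|z|\le\frac12$ and to $0$ for $|z|\ge\frac34$. Let $u_0=\zeta u_*\in H^s(K)\cap L^\infty(K)$. Given $\psi\in C_c^\infty(B_{1/4})$, let $\Psi=\cP(\psi1_K)/\Theta$. By Lemma~\ref{lem-ext}(i), and the equation for $W_*$ tested with $\zeta\Psi$,
\[
c_sD_K(u_0,\psi)=\int\om\n\Psi\cdot\n(\zeta W_*)=\int\om\n\zeta\cdot(W_*\n\Psi-\Psi\n W_*).
\]
Here $\Psi(z)=p_{N,s}Z(z)\int_K\psi(y)|z-(y,0)|^{-N-2s}dy$, and $|z-(y,0)|\ge\frac14$ on the support of $\n\zeta$. So $D_K(u_0,\psi)=\int_KF\psi$ for some $F\in C^\infty(\overline{B_{1/4}})$. Consequently, the functional $f_0=D_\Om(u_0,\cdot)\in H^s(\Om)^*$ is given in $\Om\cap B_{1/4}$ by
\[
f_0(x)=F(x)-c_{N,s}\,u_*(x)\int_{K\setminus\Om}\frac{dy}{|x-y|^{N+2s}}=F(0)+O(|x|^\beta).
\]

\noindent\emph{Step 3: smoothing the datum.} Fix $p\in(\frac N{2s},\infty)$. There are $f_k\in C^\infty(\overline\Om)$ with zero mean such that
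\[
\|f_k-f_0\|_{H^s(\Om)^*}+\big\||x|^{-\beta}(f_k-f_0)\big\|_{L^p(\Om\cap B_{1/8})}\to0 .
\]
Indeed, take $\chi\in C_c^\infty(B_{1/4})$ equal to $1$ in $B_{1/8}$. Approximate $\chi(f_0-F(0))$ in the weighted $L^p$ norm by functions in $C_c^\infty(\Om)$, and approximate $(1-\chi)(f_0-F(0))$ in $H^s(\Om)^*$ by smooth multiples of $1-\chi$. Since $f_0$ vanishes on constants, the mean can be corrected with a small multiple of $1-\chi$.

Let $u_k$ be the minimizer with datum $f_k$, and let $v_k=u_k-u_0+\frac1{|\Om|}\int_\Om u_0$. Each $v_k$ is bounded, and $v_k\to0$ in $H^s(\Om)$. After a dilation by $8$, we apply Proposition~\ref{prop-growth} to the extension of $v_k$, with $K_r=K$ and $\alpha=2s-N/p$. Notice that $\e(r)\le Cr^{2s}$. We obtain $\osc_{\Om\cap B_r}v_k\le\delta_kr^\beta$ for $r\le\frac1{16}$, with $\delta_k\to0$. By Step 1, $\osc_{\Om\cap B_r}u_0=cr^\beta$ with $c>0$. Thus, for $k$ large,
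\[
\osc_{\Om\cap B_r}u_k\ge\tfrac c2\,r^\beta\qquad\text{for all }r\le\tfrac1{16}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-opt}(ii)]
Let $\Om\subset\R^2$ be a bounded convex domain whose corners are dense in $\partial\Om$. Minimizers with smooth data are dense among the functions in $H^s(\Om)$ with zero mean. Since $s>\frac12$, the trace on $\partial\Om$ is continuous. Hence one of these minimizers, $u$, is not constant on $\partial\Om$.

Suppose that $u\in C^1(\overline\Om)$. Let $x_0$ be a corner with tangent cone $K$, and let $e=\n u(x_0)$. The functions $r^{-1}(u(x_0+rx)-u(x_0))$ are uniformly Lipschitz and converge to $e\cdot x$, and their right hand sides are $O(r^{2s-1})$. By dominated convergence, $D_K(e\cdot x,\psi)=0$ for all $\psi\in C_c^\infty(K)$. By the divergence theorem, this means that
\[
\int_{\partial K}\frac{e\cdot\nu(y)}{|x-y|^{2s}}\,d\sigma(y)=0\qquad\text{for all }x\in K .
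\]
As $x$ tends to a point of $\partial K\setminus\{0\}$, the integral blows up unless $e\cdot\nu=0$ there. So $e$ is orthogonal to both normals of $K$, and $e=0$. By density of the corners, $\n u=0$ on $\partial\Om$. Then $u$ is constant on $\partial\Om$, a contradiction.
\end{proof}

\end{document}
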